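\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hc}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Sg}{\mathcal S}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\rSP}{\overline{\mathrm{SP}}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The low sub-levels of singular Toda systems\\ and superpolynomial multiplicity of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study, on a closed surface $(\Sigma,g)$, the system
$$-\Delta u_i=\sum_{j=1}^na_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}dV_g}-1\Big)-4\pi\sum_{q\in\Sg}\alpha_i(q)(\delta_q-1),$$
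where $(a_{ij})$ is a Cartan matrix of any rank and the $\alpha_i(q)>-1$ are arbitrary.
For every non-critical $\rho$ we determine the weak homotopy type of the low sub-levels of the energy. It is that of the space of vector measures of mass $\rho$ having an atom outside the Pohozaev ellipsoid.
We then find a large amount of torsion in the homology of this space. On orientable surfaces of positive genus, with non-negative singularities and generic data, this gives at least $\exp(c\log^2|\rho|)$ solutions; earlier bounds for systems were polynomial. On the sphere it gives solutions for some arbitrarily large parameters, with any singularities and no symmetry.
\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected surface of area $1$ and let $\Sg\subset\Sigma$ be a finite set. We consider
\begin{equation}\label{toda}
-\Delta u_i=\sum_{j=1}^na_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}dV_g}-1\Big)-4\pi\sum_{q\in\Sg}\alpha_i(q)(\delta_q-1),\qquad i=1,\dots,n.
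\end{equation}
Here $\rho_i>0$, the $h_i$ are smooth and positive, and $\alpha_i(q)>-1$. We set $\alpha_i(x)=0$ for $x\notin\Sg$. We always assume that $(c_ia_{ij})$ is symmetric and positive definite for some $c_i>0$. If moreover $a_{ii}=2$ and $a_{ij}\le0$ for $i\ne j$, we call \eqref{toda} a \emph{Toda system}. This includes the Cartan matrices $A=(a_{ij})$ of all simple Lie algebras. For the relation with holomorphic curves and Chern--Simons vortices we refer to \cite{bat,yang}.

Let $G$ be the Green function of $-\Delta$. Adding $4\pi\sum_q\alpha_i(q)G(\cdot,q)$ to $u_i$ removes the Dirac masses and replaces $h_i$ by a weight $\tilde h_i$ comparable to $\prod_qd(\cdot,q)^{2\alpha_i(q)}$. Solutions, taken modulo constants, become the critical points of
$$J_\rho(u)=\frac12\sum_{i,j}c_ia^{ij}\int_\Sigma\nabla u_i\cdot\nabla u_j\,dV_g-\sum_ic_i\rho_i\log\int_\Sigma\tilde h_ie^{u_i}dV_g,\qquad(a^{ij})=A^{-1},$$
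on the space $E$ of functions in $H^1(\Sigma)^n$ with zero average.

We call $\rho$ \emph{non-critical} if, for some $t_0<1$, the solutions with parameters $t\rho$, $t\in[t_0,1]$, form a bounded subset of $E$. For $SU(3)$ this holds outside a locally finite union of lines $\rho_i=\mathrm{const}$ (see \cite{bat,lwyz,deg2}). The analogous statement for the types $A_n,B_n,C_n,G_2$ is in \cite{lyz}.

For such $\rho$, existence and multiplicity are governed by the topology of the sub-levels $\{J_\rho<-L\}$ with $L$ large. A different model of these sets has been devised for each regime.
\begin{itemize}
\item For one equation there are formal barycenters \cite{dja,mal}, weighted barycenters for negative singularities \cite{cm,car}, and constructions for positive ones \cite{mr1,bm}. See also \cite{atw,ahwz} for Euclidean domains.
\item For $SU(3)$ in positive genus there are joins of barycenters on disjoint curves \cite{bjmr}. Battaglia \cite{bat} extended them to negative singularities, assuming that the two components are not both negative at one point.
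\item For $SU(3)$ in any genus, with restrictions on the size of $\rho$, there are joins with a singular set removed \cite{mr2,jkm,bam}.
\end{itemize}
For systems these models capture, in general, only a part of the topology. Its Euler characteristic has recently become accessible: Lee, Li, Wei, Yang and Zhang \cite{deg1,deg2} computed the Leray--Schauder degree for $SU(3)$.

Our first result describes the low sub-levels in all cases at once. For $x\in\Sigma$ and $m\in[0,\infty)^n$ consider the Pohozaev polynomial
$$P_x(m)=8\pi\sum_ic_i(1+\alpha_i(x))m_i-\sum_{i,j}c_ia_{ij}m_im_j.$$
Let $\M_\rho$ be the compact convex set of $n$-tuples $\mu$ of non-negative measures on $\Sigma$ with $\mu_i(\Sigma)=\rho_i$, with the weak topology. Define
$$\B_\rho=\big\{\mu\in\M_\rho:\ P_x\big(\mu(\{x\})\big)<0\text{ for some }x\in\Sigma\big\}.$$

\begin{theorem}\label{main}
Suppose $\rho$ is non-critical. Then, for all large $L$, the set $\{J_\rho<-L\}$ is weakly homotopy equivalent to $\B_\rho$.

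If $\B_\rho$ is not weakly contractible (for instance if it is empty), then \eqref{toda} has a solution. If all solutions are non-degenerate, their number is at least $\sum_j\dim H_j(\M_\rho,\B_\rho;\F)$ for every field $\F$.
\end{theorem}

There is no restriction on the genus, the orientability, the rank, the signs of the singularities or the size of $\rho$. All the interaction between components is contained in $P_x$. For $SU(3)$ at a regular point and small $\e>0$, an atom $(4\pi+\e,0)$ puts $\mu$ in $\B_\rho$, while an atom $(4\pi+\e,4\pi+\e)$ does not.

We now turn to the number of solutions of Toda systems. Non-degeneracy holds for generic data, by the transversality argument of \cite{dem,bat}. We consider parameters such that, for some integers $k_i\ge0$,
\begin{equation}\label{range}
4\pi k_i<\rho_i<4\pi\Big(k_i+\min_{x\in\Sigma}(1+\alpha_i(x))\Big),\qquad i=1,\dots,n.
\end{equation}
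If all $\alpha_i(q)\ge0$, this only says that no $\rho_i$ is a multiple of $4\pi$. Fix an integer $M\ge2$ such that $P_x(m)<0$ for all $x$ whenever $\sum_im_i>4\pi M$, and put
$$p_0=M(|\Sg|+1)+1.$$
For a prime $p$, let $N_p(k)$ be the number of partitions of $\lfloor k/p\rfloor$ into parts $1,p,p^2,\dots$

\begin{theorem}\label{genus}
Suppose \eqref{toda} is a Toda system and $\Sigma$ is orientable with positive genus. Let $\rho$ be non-critical and satisfy \eqref{range}, and let $p\ge p_0$ be a prime. Then there is a solution. If all solutions are non-degenerate, their number is at least
$$N_p\big(\max_ik_i\big)\ \ge\ \exp\Big(\frac{1+o(1)}{2\log p}\log^2|\rho|\Big)\qquad\text{as }|\rho|\to\infty.$$
\end{theorem}

\begin{theorem}\label{sphere}
Suppose \eqref{toda} is a Toda system and $\Sigma$ is a sphere. Let $\rho$ be non-critical and satisfy \eqref{range}, with all the $k_i$ divisible by one prime $p\ge p_0$. Then there is a solution. If all solutions are non-degenerate, their number is at least $N_p(\max_ik_i)$.
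\end{theorem}

Both the multiplicity bound of \cite{bat} and the degree of \cite{deg1,deg2} grow at most polynomially in $\rho$. For the regular $SU(3)$ system on a torus, both equal $1$. On the sphere with integer singularities, the degree vanishes for all large $\rho$, and the existence theorem of \cite{jkm} concerns the regular system with one parameter below $8\pi$.

For the regular scalar equation, superpolynomial multiplicity goes back to De Marchis \cite{dem}. She used the $2$-torsion of barycenter spaces, computed in \cite{kk}. The obstacle for systems is that torsion cycles sweep the whole surface, so they cannot be kept away from the other components or from the singular points.

Two questions remain open here. We do not compute the homology of $\B_\rho$ outside the range \eqref{range}; part of that range is treated in \cite{bat}. Nor do we decide what happens on the sphere without the divisibility condition.

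Let us describe the proofs. Up to a small change of $\rho$, the functional $J_\rho$ is an infimum of quadratic functions indexed by configurations of bubbles. By convex duality, in the spirit of \cite{tol}, a finite-dimensional family in a low sub-level is then represented by a bounded number of bubbles. The energy of these bubbles is a sum over clusters, each term being a value of $P_x$ times the length of a neck. Shrinking the clusters with $P_x<0$ lowers the energy and ends in $\B_\rho$.

To find torsion, we take a scalar cycle and sum over all ways of assigning its bubbles to the components. A collision of fewer than $p$ bubbles is invisible modulo $p$, because exchanging two bubbles reverses orientation. A larger collision lies in $\B_\rho$, whatever the components involved.

Section 2 contains preliminaries. In Section 3 we reduce the sub-levels to finitely many bubbles, and in Section 4 we map them into $\B_\rho$. Section 5 is devoted to the homology of $\B_\rho$. In Section 6 we give examples and conclude the proofs.

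\section{Notation and preliminaries}

Replacing $a_{ij}$ by $a_{ij}/c_j$ and $\rho_j$ by $c_j\rho_j$, we assume in Sections 2--4 that $c_i=1$. We denote by $d$ the Riemannian distance divided by the diameter. We metrize $\M_\rho$ by the dual Lipschitz norm, whose balls are convex.

Give $E$ the norm $\|u\|^2=\sum a^{ij}\int\nabla u_i\cdot\nabla u_j$, and for $0<t\le1$ put
$$J_t(u)=\frac{\|u\|^2}{2t}-I(u),\qquad I(u)=\sum_i\rho_i\log\int_\Sigma\tilde h_ie^{u_i}dV_g,\qquad\Omega_t^L=\{J_t<-L\}.$$
Thus $J_1=J_\rho$, and the critical points of $J_t$ are the solutions with parameter $t\rho$. By the Moser--Trudinger inequality, $I$ is smooth and bounded on bounded sets, and $\nabla I$ is compact.

The first lemma is a variant of Lucia's deformation lemma \cite{luc}; compare also \cite{atw}.

\begin{lemma}\label{flow}
Let $\rho$ be non-critical. There is $L_0$ such that, for $t\in(t_0,1]$ and $L\ge L_0$, the inclusion of $\Omega_t^L$ in $\Omega:=\Omega_1^{L_0}$ is a weak homotopy equivalence. If \eqref{toda} has no solution, then $\Omega$ is weakly contractible. If all solutions are non-degenerate, there are at least $\sum_j\dim H_j(E,\Omega;\F)$ of them.
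\end{lemma}

\begin{proof}
Let the solutions for $t\in[t_0,1]$ have norm less than $R$. Choose $L_0$ with $J_1>-L_0$ on $\{\|u\|\le R\}$. For $\|u\|\ge R$, the segment $\{\nabla J_t(u):t_0\le t\le1\}$ has distance $v(u)>0$ from the origin. Since $\nabla I$ is compact, $v$ is bounded away from zero on bounded subsets of $\{\|u\|\ge R\}$. Using the point of least norm of the segment and a partition of unity, we get a locally Lipschitz field $V$ on $\{\|u\|>R\}$ with
$$\|V\|\le1,\qquad\langle\nabla J_t,V\rangle\le-v/2\quad\text{for all }t\in[t_0,1].$$

Its forward flow preserves each of the sets $\Omega_t^L$. No trajectory in $\Omega$ is bounded, since $J_1$ would then decrease linearly. As
$$J_t=J_{t_0}-\tfrac12(t_0^{-1}-t^{-1})\|u\|^2$$
and $J_{t_0}$ decreases, $J_t\to-\infty$ along every trajectory when $t>t_0$. So each compact subset of $\Omega$ flows into $\Omega_t^L$ in finite time, which proves the first claim.

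If there is no solution for $t=1$, by compactness there is none for $t$ close to $1$. After increasing $t_0$, the same argument applies on all of $E$.

Finally, take a descending pseudo-gradient field for $J_1$ that equals $V$ outside a large ball. Its trajectories remain bounded as long as $J_1$ is bounded below, and the Palais--Smale condition holds on bounded sets. The usual proof of the Morse inequalities therefore applies, as in \cite[Section 2]{bat}.
\end{proof}

We use a standard criterion of Vietoris type (see \cite{dug}).

\begin{lemma}\label{uv}
Let $f:X\to Y$ be continuous, with $Y$ metric. Suppose that every neighborhood $V$ of every point of $Y$ contains a neighborhood $V'$ with these properties: $f^{-1}(V')\ne\emptyset$, spheres in $f^{-1}(V')$ are null-homotopic in $f^{-1}(V)$, and spheres in $V'$ are null-homotopic in $V$. Then $f$ is a weak homotopy equivalence.
\end{lemma}

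\begin{proof}
Let $\phi:D^j\to Y$ be given with a lift over $\partial D^j$. The hypothesis holds uniformly near the compact set $\phi(D^j)$. On a fine triangulation we can therefore extend the lift, skeleton by skeleton, to a map $\tilde\phi$ with $f\tilde\phi$ arbitrarily close to $\phi$. The same induction on $D^j\times[0,1]$ joins $f\tilde\phi$ to $\phi$ relative to the boundary.
\end{proof}

Lastly, we recall some facts on symmetric products. Let $\SP^kX=X^k/\mathfrak S_k$. For a pointed compact polyhedron $W$ and an odd prime $p$, let
$$\rSP^kW=W^{\wedge k}/\mathfrak S_k,\qquad\A^k(W)=\tilde H^*(\rSP^kW;\F_p),\qquad\A(W)=\bigoplus_{k\ge0}\A^k(W).$$
We call $k$ the \emph{weight}. The map $\SP^aX\times\SP^bX\to\SP^{a+b}X$ is a ramified covering. It has a transfer in cohomology, which is natural under restriction to subspaces of the base \cite{dold2}. These transfers make $\A(W)$ an algebra.

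On simplicial chains, $\rSP^k$ is the $k$-th symmetric power of the reduced chains of $W$, and the transfer is the usual coproduct of the symmetric algebra. The following is classical.

\begin{proposition}[Dold \cite{dold1}, Cartan \cite{cartan}, Milgram \cite{mil}]\label{cartan}
The algebra $\A(W)$ is a contravariant functor of the graded vector space $\tilde H_*(W;\F_p)$, and it takes direct sums to tensor products. Moreover
$$\A(S^2)=\F_p[w],\qquad\A(S^3)=\Lambda(x_0,x_1,\dots)\otimes\F_p[y_1,y_2,\dots],$$
where $w$ has weight $1$ and $x_r,y_r$ have weight $p^r$. In particular $\A^k(S^3)=0$ unless $k\equiv0$ or $1\pmod p$.
\end{proposition}

Here $\A(S^3)$ is the cohomology of $K(\mathbb Z,3)$ with its weights. It is the Ext algebra of the divided power algebra $\bigotimes_{r\ge0}\F_p[\gamma_r]/(\gamma_r^p)$, where $\gamma_r$ has weight $p^r$.

\section{Reducing the sub-levels to finitely many bubbles}

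In this section we compare $J_t$ with an explicit function of finitely many centers, scales and masses.

Let $\Hc=\Sigma\times[0,1]/\Sigma\times\{1\}$ be the cone over $\Sigma$, with vertex $o$. We write $z=(x,r)$, identify $\Sigma$ with $\{r=0\}$, and put $\Hc^\circ=\{r>0\}$. For $r>0$ let $\omega_z$ be the normalized area measure of the ball $B_r(x)$, and let $\omega_{(x,0)}=\delta_x$. Then $\omega_o=dV_g$. The map $z\mapsto\omega_z$ is weakly continuous on $\Hc$ and continuous into $L^2$ on $\Hc^\circ$. Define
$$d_*(z,z')=\max\{d(x,x'),r,r'\},\qquad\mathcal E_i(z)=2\log\frac1r+2\sum_{q\in\Sg}\alpha_i(q)\log\frac1{d_*(z,q)}.$$

The average of $\log d(\cdot,y)$ on $B_r(x)$ is $\log\max\{r,d(x,y)\}+O(1)$. Hence, on $\Hc^\circ$,
\begin{equation}\label{green}
\iint G\,d\omega_zd\omega_{z'}=\frac1{2\pi}\log\frac1{d_*(z,z')}+O(1),\qquad\log|B_r(x)|+\omega_z(\log\tilde h_i)=-\mathcal E_i(z)+O(1).
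\end{equation}
Since $\alpha_i>-1$, there are $c>0$ and $\theta>1$ with
\begin{equation}\label{weight}
\mathcal E_i(z)\ge c\log\frac1r-C,\qquad|B_r(x)|\,\omega_z(\tilde h_i^\theta)^{1/\theta}\le Ce^{-\mathcal E_i(z)}.
\end{equation}

\begin{lemma}\label{mt}
For $v\in H^1(\Sigma)$ with zero average, let $\mathcal L_i(v)=\sup_{z\in\Hc^\circ}\big(\omega_z(v)-\mathcal E_i(z)\big)$ and $\mathcal D=\int|\nabla v|^2$. Then
$$\mathcal L_i(v)-C\le\log\int_\Sigma\tilde h_ie^vdV_g\le\mathcal L_i(v)+2\log(1+\mathcal D)+C.$$
\end{lemma}

\begin{proof}
The lower bound follows from Jensen's inequality and \eqref{green}.

For the upper bound, fix a small $\bar r$ and let $r_k=2^{-k}\bar r$. For each $k\ge0$, cover $\Sigma$ by balls of radius $r_k$ with $r_k$-separated centers. Given $x$, let $k$ be the least index such that the Dirichlet integral of $v$ on $B_{2r_k}(x)$ is at most $1$. Select a ball $B\ni x$ of the $k$-th cover. The Dirichlet integral on $B$ is at most $1$, and if $k\ge1$ that on $5B$ exceeds $1$. By bounded overlap, at most $C(1+\mathcal D)$ balls of each radius are selected, and the selected balls cover $\Sigma$.

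Let $z$ correspond to a selected ball $B$ of radius $r_k$. H\"older's inequality, Trudinger's inequality on $B$ and \eqref{weight} give
$$\int_B\tilde h_ie^v\le Ce^{\omega_z(v)-\mathcal E_i(z)}.$$
The exponent is at most $\mathcal L_i(v)$. By \eqref{green} and \eqref{weight} it is also at most
$$C\sqrt{\mathcal D(k+1)}-c\log(1/r_k)+C\le C(1+\mathcal D)-c'k.$$
Taking $z=o$ shows $\mathcal L_i(v)\ge0$. Summing over the balls,
$$\int_\Sigma\tilde h_ie^v\le C(1+\mathcal D)\sum_{k\ge0}\min\big\{e^{\mathcal L_i(v)},e^{C(1+\mathcal D)-c'k}\big\}\le C(1+\mathcal D)^2e^{\mathcal L_i(v)}.\qedhere$$
\end{proof}

Let $Z_N$ be the space of configurations $\zeta=(m_a,z_a)_{a=1}^N$ with $z_a=(x_a,r_a)\in\Hc$, $m_a\in[0,\infty)^n$ and $\sum_am_a=\rho$. Let $Z_N^\circ$ be the subset where all $r_a>0$. We embed $Z_N$ in $Z_{N+1}$ by adding a bubble of zero mass at $o$. Put
$$\Pi(\zeta)=\sum_am_a\omega_{z_a}\in\M_\rho.$$
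For $\zeta\in Z_N^\circ$, let $U(\zeta)\in E$ have components $\sum_ja_{ij}\,G*\Pi(\zeta)_j$, and define
$$\Phi_t(u,\zeta)=\frac{\|u\|^2}{2t}-\sum_{a,i}m_{a,i}\big(\omega_{z_a}(u_i)-\mathcal E_i(z_a)\big).$$
This function is convex in $u$, affine in the masses and non-increasing in $t$.

For $N\ge n$, its infimum over $\zeta$ is $\tilde J_t(u)=\|u\|^2/2t-\sum_i\rho_i\mathcal L_i(u_i)$. Lemma \ref{mt} gives
\begin{equation}\label{compare}
J_t(u)\le\Phi_t(u,\zeta)+C_0,\qquad\qquad\tilde J_{t'}(u)\le J_t(u)+C_{t,t'}\quad\text{for }t<t',
\end{equation}
with constants independent of $N$.

Its minimum over $u$, which we call $F_t(\zeta)$, is attained at $u=tU(\zeta)$. Write $|m|=\sum_im_i$. By \eqref{green},
\begin{equation}\label{F}
\begin{split}
4\pi F_t(\zeta)={}&8\pi\sum_a|m_a|\log\frac1{r_a}+8\pi\sum_{a,q}\alpha(q)\cdot m_a\log\frac1{d_*(z_a,q)}\\
&-t\sum_{a,b}m_a\cdot Am_b\log\frac1{d_*(z_a,z_b)}+O(1).
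\end{split}
\end{equation}

The point of the next lemma is that the number of bubbles does not depend on the level $L$.

\begin{lemma}\label{sparse}
Let $(X,X')$ be a pair of finite polyhedra with $\dim X\le j$. Let $u:X\to E$ and $\zeta':X'\to Z_N^\circ$ be continuous, with $\tilde J_t(u)<-L$ on $X$ and $\Phi_t(u,\zeta')<-L$ on $X'$. Then $\zeta'$ extends to a map $\zeta:X\to Z^\circ_{N+n(j+1)}$ with $\Phi_t(u,\zeta)<-L$. If $X'=\emptyset$, we may take $N=0$.
\end{lemma}

\begin{proof}
Each point of $X$ has a neighborhood on which one fixed element of $Z_n^\circ$ satisfies the inequality. Since $\dim X\le j$, there is a finite partition of unity $\{\chi_{l\nu}\}$, $0\le l\le j$, subordinate to these neighborhoods, in which functions with the same $l$ have disjoint supports. Let $\zeta_{l\nu}$ be the corresponding elements of $Z_n^\circ$.

The open cone $\Hc^\circ$ is an absolute retract, so $\zeta'$ extends to $X$. Take $\chi:X\to[0,1]$ vanishing near $X'$ and equal to $1$ wherever this extension violates the inequality. If $X'=\emptyset$, take $\chi=1$.

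Multiply the masses of $\zeta'$ by $1-\chi$, and add $n$ bubbles for each $l$. On the support of $\chi\chi_{l\nu}$, these have the positions of $\zeta_{l\nu}$ and its masses multiplied by $\chi\chi_{l\nu}$. Elsewhere they have zero mass, and their positions are extended continuously, with value $o$ on $X'$. The inequality holds because $\Phi_t$ is affine in the masses.
\end{proof}

\section{Mapping sub-levels into $\B_\rho$}

The aim of this section is the following result.

\begin{theorem}\label{equiv}
If $\rho$ is non-critical, then $\Omega$ is weakly homotopy equivalent to $\B_\rho$.
\end{theorem}

We first describe $\B_\rho$ by bubbles. Let $B_N=\Pi^{-1}(\B_\rho)\subset Z_N$, and let $B_\infty$ be the direct limit of these spaces. The atom of $\Pi(\zeta)$ at $x$ is the total mass of the bubbles located at $(x,0)$.

\begin{lemma}\label{label}
The map $\Pi:B_\infty\to\B_\rho$ is a weak homotopy equivalence.
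\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{uv}. Fix $\mu\in\B_\rho$, an atom $m\delta_x$ of $\mu$ with $P_x(m)<0$, and a ball $V\subset\M_\rho$ centered at $\mu$. Choose $\eta>0$ such that $P_x<0$ within distance $\eta$ of $m$. Take $\e$ much smaller than the radius of $V$, and such that $B_{5\e}(x)\setminus\{x\}$ misses $\Sg$ and has $\mu$-mass much smaller than $\eta$.

Write $|z|=d_*(z,x)$ and use normal coordinates at $x$. For $s\in[0,1]$, let $f_s:\Hc\to\Hc$ be the radial map that is the identity for $|z|\ge2\e$ and changes $|z|$ piecewise linearly, sending $\e$ to $(1-s)\e$. For $s<1$ it is a homeomorphism that preserves $\Sigma$ and fixes $\Sg$. The map $f_1$ collapses exactly $\{|z|\le\e\}$ to $x$.

Let $V'$ be a sufficiently small ball around $\mu$. If $\Pi(\zeta)\in V'$, the bubbles in $\{|z|\le\e\}$ have total mass within $\eta$ of $m$. Indeed, these bubbles are supported in $\overline{B_{2\e}(x)}$, while all the others give mass $O((\e'/\e)^2)$ to $B_{\e'}(x)$ when $\e'\ll\e$.

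So applying $f_s$ to the positions deforms $B_N\cap\Pi^{-1}(V')$, inside $B_N\cap\Pi^{-1}(V)$, to configurations whose atom at $x$ is within $\eta$ of $m$. Now fix a configuration $\zeta^*$ with $\Pi(\zeta^*)\in V'$ whose atom at $x$ is $m$. Move new massless bubbles to the positions of $\zeta^*$, transfer the mass to them linearly, and move the old bubbles, now massless, to $o$. This is a contraction inside $B_\infty\cap\Pi^{-1}(V)$.

In the same way, push-forward by $f_s|_\Sigma$, followed by the segment to $\mu$, contracts $V'\cap\B_\rho$ inside $V\cap\B_\rho$.
\end{proof}

Next we decompose $F_t$ according to clusters, as in the compactification of configuration spaces \cite{fm}. Treat each $q\in\Sg$ as an additional index with position $(q,0)$, and write $d_{ab}=d_*(z_a,z_b)$. Fix $r_0>0$ smaller than the mutual distances in $\Sg$, and so small that normal coordinates on balls of radius $r_0$ distort distances by a factor at most $\sqrt2$.

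A \emph{cluster} is a subset $C\subset\{1,\dots,N\}\sqcup\Sg$ containing at least one bubble and at most one point of $\Sg$. Its size, gap and neck length are
$$\sigma_C=\max_{a,b\in C}d_{ab},\qquad\gamma_C=\min\Big\{r_0,\min_{a\in C,\,b\notin C}d_{ab}\Big\},\qquad\ell_C=\log^+\frac{\gamma_C}{\sigma_C}\in[0,\infty],$$
with $\ell_C=0$ if $\gamma_C=0$. The maximum includes $d_{aa}=r_a$. Let $m_C$ be the total mass of $C$. Let $\alpha_C=\alpha(q)$ if $C$ contains $q\in\Sg$, and $\alpha_C=0$ otherwise. With the convention $0\cdot\infty=0$, put
$$P_C^t=8\pi\big(|m_C|+\alpha_C\cdot m_C\big)-t\,m_C\cdot Am_C,\qquad b_{t,C}=\max\{-P_C^t,0\}\,\ell_C,\qquad b_t=\max_Cb_{t,C}.$$
The function $b_t$ is lower semicontinuous on $Z_N$ and non-decreasing in $t$. Moreover
$$B_N=\{b_1=\infty\}=\bigcup_{t<1}\{b_t=\infty\}.$$

\begin{lemma}\label{shrink}
There are constants $K_N$ and, for each $t\in(0,1]$, a homotopy $R_t^s:Z_N\to Z_N$, $0\le s\le1$, which starts at the identity, is compatible with the inclusions $Z_N\subset Z_{N+1}$, and has the following properties.
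\begin{enumerate}
\item[(a)] $F_t\ge-K_N(1+b_t)$ on $Z_N^\circ$.
\item[(b)] $b_t\circ R_t^s\ge b_t-K_N$, and $b_t\circ R_t^1=\infty$ on $\{b_t>K_N\}$.
\item[(c)] For $s<1$, the map $R_t^s$ preserves $Z_N^\circ$, and $F_t\circ R_t^s\le F_t+K_N$ there. As $s\to1$, we have $F_t\circ R_t^s\to-\infty$ uniformly on compact subsets of $Z_N^\circ\cap\{b_t>K_N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{F}, write each logarithm as $\log(1/d)=\int_0^1\mathbf 1_{\{d<\tau\}}\,d\tau/\tau$. Discard the values $\tau\ge r_0$ and those for which some $d_{ab}$ lies in $[\tau,2\tau]$. They have measure $O_N(1)$ for $d\tau/\tau$. For any other $\tau$, the condition $d_{ab}<\tau$ is an equivalence relation on $\{a:r_a<\tau\}$. Its classes containing a bubble are exactly the clusters with $\sigma_C<\tau<\gamma_C$, and each contributes $P_C^t$ to the integrand. Hence
$$4\pi F_t=\sum_CP_C^t\,\ell_C+O_N(1),$$
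which proves (a).

\emph{Shrinking one cluster.} The center of $C$ is its point of $\Sg$ if it has one, and otherwise the point $x_a$ with the smallest label $a\in C$. Suppose $\ell_C\ge1$ and $\lambda\in[0,1]$. In normal coordinates at the center, replace $(x_a,r_a)$ by $(\lambda x_a,\lambda r_a)$ for all $a\in C$. The new distances satisfy
\begin{equation}\label{dist}
\tfrac\lambda2d_{ab}\le d'_{ab}\le2\lambda d_{ab}\quad\text{if }a,b\in C,\qquad\qquad\tfrac12d_{ab}\le d'_{ab}\le2d_{ab}\quad\text{otherwise.}
\end{equation}
The second estimate holds because each bubble moves by at most $\sigma_C\le\gamma_C/2$. By \eqref{F}, on $Z_N^\circ$ and for $\lambda>0$, the value of $4\pi F_t$ changes by
\begin{equation}\label{change}
P_C^t\log(1/\lambda)+O(1).
\end{equation}

Any cluster $C'$ with $\ell_{C'}>0$ is either nested with $C$ or disjoint from it. Otherwise we would have $\gamma_C\le\sigma_{C'}<\gamma_{C'}\le\sigma_C$. In each case, \eqref{dist} shows that for $\lambda>0$ the length $\ell_{C'}$ decreases by at most $\log4$. For $\lambda=0$ we obtain $\ell_C=\infty$.

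\emph{The homotopy.} Let $\bar P$ be a bound for all $|P_C^t|$. Let $\vartheta:[0,\infty]\to[0,1]$ be continuous, equal to $0$ on $[0,\bar P]$ and to $1$ on $[\bar P+1,\infty]$. Let $R^s_{t,C}$ shrink $C$ by the factor $\lambda=1-s\,\vartheta(b_{t,C})$, and leave the configuration unchanged when $\lambda=1$. It acts only where $P_C^t<0$ and $\ell_C>1$. It is continuous where $\sigma_C>0$, because $b_{t,C}$ is continuous there. It is continuous where $\sigma_C=0$, because it moves bubbles by at most $\sigma_C$.

Let $R_t^s$ be the composition of the maps $R^s_{t,C}$ over all clusters, in an order that is consistent as $N$ grows. A bubble at $o$ changes no gap and belongs to no cluster with $\ell_C>0$, so these maps are compatible with the inclusions.

The masses never change. Each step either lowers every $b_{t,C'}$ by at most $\bar P\log4$, or produces $b_t=\infty$, which then persists. Take $K_N$ large and suppose $b_{t,C}>K_N$ initially. Then either $b_t=\infty$ before the turn of $C$, or $C$ is shrunk by the factor $1-s$. This proves (b).

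Statement (c) follows from \eqref{change}. For the uniformity, note that the $\ell_C$ are bounded on a compact subset of $Z_N^\circ$. There, $b_{t,C}>K_N$ forces $P_C^t$ to stay below a negative constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
On the open set $\{b_1>K_N\}$ define $\Psi=\Pi\circ R_1^1$, with values in $\B_\rho$. By (a) and \eqref{compare}, we can choose $L_N>L_0+C_0+K_N$ such that $F_t<K_N-L_N$ implies $b_t>K_N$. Since $F_1\le F_t$, it also implies $U\in\Omega$.

Let $X$ be a finite polyhedron. Call $\zeta:X\to Z_N^\circ$ \emph{admissible} if $F_t\circ\zeta<-L_N$ for some $t\in(t_0,1)$. Such a map determines homotopy classes
$$[U\zeta]\in[X,\Omega],\qquad[\Psi\zeta]\in[X,\B_\rho].$$
By (c), replacing $\zeta$ by $R_t^s\zeta$ makes $F_t\circ\zeta$ as negative as we wish, without changing $N$, $t$ or either class. We call this \emph{deepening}. We also use the \emph{push-off} $r_a\mapsto\max\{r_a,\e\}$. For small $\e$, it deforms any compact subset of an open set of $Z_N$ into $Z_N^\circ$, within that open set.

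\emph{Step 1. Every class in $[X,\Omega]$ has the form $[U\zeta]$.} Fix $t_0<t'<t<1$. By Lemma \ref{flow}, the class has a representative $u$ with values in $\Omega_{t'}^L$, for $L$ arbitrarily large. By \eqref{compare} and Lemma \ref{sparse}, there is $\zeta:X\to Z_N^\circ$ with $\Phi_t(u,\zeta)<-L+C$. Here $N$ and $C$ do not depend on $L$, so $\zeta$ is admissible for large $L$. By convexity of $\Phi_1(\cdot,\zeta)$, the segment from $u$ to $U\zeta$ lies in $\Omega$.

\emph{Step 2. Every class in $[X,\B_\rho]$ has the form $[\Psi\zeta]$.} By Lemma \ref{label}, the class is $[\Pi\phi]$ for some $\phi:X\to B_N$. It equals $[\Psi\phi]$, since $R_1^s$ preserves $B_N$. By compactness, $b_t\circ\phi>2K_N$ for some $t\in(t_0,1)$. Push $\phi$ off within this open set and apply $R_t^s$ with $s$ close to $1$. By (b) and (c), we obtain an admissible map that is homotopic to $\phi$ in $\{b_1>K_N\}$.

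\emph{Step 3. If $[U\zeta_0]=[U\zeta_1]$, then $[\Psi\zeta_0]=[\Psi\zeta_1]$.} After deepening, we may use the same $N$ and $t$ for both maps and assume $F_t\circ\zeta_e<-L$, $e=0,1$, with $L$ arbitrarily large. The maps $u_e=tU\zeta_e$ take values in $\Omega_t^{L-C_0}$, and are joined to $U\zeta_e$ by segments in $\Omega$. By Lemma \ref{flow} they are homotopic in $\Omega_t^{L-C_0}$. On this set $\tilde J_1<-L+C$, and we also have $\Phi_1(u_e,\zeta_e)<-L$.

Apply Lemma \ref{sparse} to the pair $(X\times[0,1],X\times\{0,1\})$. It gives a homotopy from $\zeta_0$ to $\zeta_1$ in $Z_{N'}^\circ$ along which $F_1<-L+C$. Since $N'$ and $C$ do not depend on $L$, this homotopy lies in $\{b_1>K_{N'}\}$ for large $L$. Now compose it with $\Psi$.

\emph{Step 4. If $[\Psi\zeta_0]=[\Psi\zeta_1]$, then $[U\zeta_0]=[U\zeta_1]$.} By Lemma \ref{label}, the maps $R_1^1\zeta_0$ and $R_1^1\zeta_1$ are homotopic in some $B_N$. Deepening changes them only by homotopies in $B_N$. So we may assume that both $\zeta_e$ are admissible for this $N$ and satisfy $b_1\circ\zeta_e>3K_N$.

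By (b), the paths $R_1^s\zeta_e$ and the homotopy in $B_N$ join $\zeta_0$ to $\zeta_1$ in $\{b_1>2K_N\}$. Push this homotopy off, which does not affect its ends, and apply $R_1^s$ with $s$ close to $1$. By (c), $U$ maps the result into $\Omega$, and it maps the paths $R_1^{s'}\zeta_e$, $0\le s'\le s$, into $\Omega$ as well.

\emph{Conclusion.} The rule $[U\zeta]\mapsto[\Psi\zeta]$ is thus a bijection $[X,\Omega]\to[X,\B_\rho]$, natural in $X$. In particular it matches the path components.

To take care of base points, note that each component of $\B_\rho$ contains a measure $m\delta_x+(\rho-m)dV_g$ with $P_x(m)<0$. Indeed, such a measure is joined by a segment in $\B_\rho$ to any measure with the atom $m\delta_x$. Consider the arc of configurations
$$\zeta^r=\big((m,(x,r)),(\rho-m,o)\big),\qquad r\ge0\text{ small}.$$
The maps $R_t^s$ and the push-off only move $\zeta^r$ along this arc, and $\Psi(\zeta^r)=\Pi(\zeta^0)$. Require all maps into $Z_N$ to send the base point of $X$ into the arc. Identify the base points $tU(\zeta^r)$ of $\Omega$, for $t$ near $1$, by varying $t$ and $r$. Steps 1--4 apply unchanged, with the base point (or its track) added to $X'$ in Lemma \ref{sparse}. We get a natural bijection of pointed classes.

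Finally, a component of the open set $\Omega$ has the homotopy type of an increasing union of finite polyhedra $X_j$. The bijection sends their inclusions to maps $X_j\to\B_\rho$ that are compatible up to pointed homotopy. By homotopy extension we can make them strictly compatible. Their union induces the bijection, and hence an isomorphism on all homotopy groups.
\end{proof}

\section{The homology of $\B_\rho$}

In this section $A$ is a Toda matrix in its original normalization, $\Sigma$ is orientable, and $p\ge p_0$ is a prime. Cohomology has coefficients in $\F_p$.

\begin{theorem}\label{torsion}
Assume \eqref{range}. If $\Sigma$ has positive genus, or if $p$ divides all the $k_i$, then
$$\dim H^*(\M_\rho,\B_\rho)\ge N_p(\max_ik_i).$$
\end{theorem}

We only need three properties of $P_x$. The first follows from $P_x(m)\ge\sum_i2c_im_i\big(4\pi(1+\alpha_i(x))-m_i\big)$.
\begin{enumerate}
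\item[(P1)] If $P_x(m)<0$, then $m_i>4\pi(1+\alpha_i(x))$ for some $i$.
\item[(P2)] If $x\notin\Sg$ and $m$ has a single non-zero entry, which exceeds $4\pi$, then $P_x(m)<0$.
\item[(P3)] If $|m|>4\pi M$, then $P_x(m)<0$.
\end{enumerate}
Put $k=\sum_ik_i$. If $k=0$, then $\B_\rho=\emptyset$ by (P1) and the theorem is clear. So assume $k\ge1$.

Elements of $\SP^l\Hc$ are unordered configurations of $l$ bubbles. The \emph{multiplicity} of $x\in\Sigma$ in a configuration is the number of bubbles at $(x,0)$. Let $\partial^l\subset\SP^l\Hc$ be the set where some multiplicity is positive. Let
$$W=\Hc/\Sigma,\qquad W^*=\Hc/(\Sigma\cup C\Sg),$$
where $C\Sg$ is the union of the closed segments joining the points of $\Sg$ to $o$. Then $H^*(\SP^l\Hc,\partial^l)=\A^l(W)$. Consider the product of pairs
$$(Y,\partial Y)=\prod_{i=1}^n(\SP^{k_i}\Hc,\partial^{k_i}),\qquad\text{so that}\qquad H^*(Y,\partial Y)=\bigotimes_i\A^{k_i}(W).$$

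Define the test map $T:Y\to\M_\rho$ by $T_i(\{z_a\})=(\rho_i/k_i)\sum_a\omega_{z_a}$, with $T_i=\rho_idV_g$ if $k_i=0$. Each bubble has mass greater than $4\pi$. So $T$ maps $\partial Y$ into the closed set
$$\B^+=\big\{\mu:\ \mu_i(\{x\})\ge4\pi\min\{1,1+\alpha_i(x)\}\text{ for some }i\text{ and }x\big\}.$$
By (P1), $\B_\rho\subset\B^+$. We begin by producing cohomology classes.

\begin{lemma}\label{classes}
There is a linear map $\Xi:\bigotimes_i\A^{k_i}(W^*)\to H^*(\M_\rho,\B^+)$ such that $T^*\Xi$ is the map induced by the quotient $W\to W^*$.
\end{lemma}

\begin{proof}
The pair $(\M_\rho,\B^+)$ is a product of compact pairs, one for each component. We construct \v Cech classes on each factor, take their cross product, and pass to singular cohomology. So fix one component, drop its index, and let $l=k_i$.

Consider the compact set
$$\mathcal R=\Big\{(\xi,\mu)\in\SP^l\Hc\times\M_\rho:\ \mu\ge4\pi\sum_{a:\,r_a<1}\delta_{x_a}\Big\}.$$
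Call $\mu$ \emph{heavy} if $\mu(\{q\})\ge4\pi(1+\alpha(q))$ for some $q$ with $\alpha(q)<0$. Let $\mathcal R'\subset\mathcal R$ be the closed subset where $\xi\in\partial^l$ or $\mu$ is heavy.

Given $\mu$, put $n_x=\lfloor\mu(\{x\})/4\pi\rfloor$. Then $\sum_xn_x\le l$, and the fiber of $\mathcal R$ over $\mu$ is the product of simplices $\prod_x\SP^{n_x}[0,1]$, which records the scales. If $\mu$ is heavy, the fiber of $\mathcal R'$ is the same. Otherwise it is the part where some scale vanishes. This part is star-shaped about the point with all scales zero if $\mu\in\B^+$, and empty if $\mu\notin\B^+$. By the Vietoris--Begle theorem,
$$\check H^*(\M_\rho,\B^+)\cong\check H^*(\mathcal R,\mathcal R').$$

If $(\xi,\mu)\in\mathcal R'$, then $\xi$ has a bubble in $\Sigma\cup C\Sg$. Otherwise $\mu$ would be heavy and would also have mass at least $4\pi l$ outside $\Sg$, contradicting \eqref{range}. So the first projection induces a map $\A^l(W^*)\to\check H^*(\mathcal R,\mathcal R')$. This defines $\Xi$.

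Let $\phi$ and $\psi$ change all scales by $r\mapsto\min\{1,2r\}$ and $r\mapsto\max\{0,2r-1\}$ respectively. Then $\xi\mapsto(\phi\xi,T\psi\xi)$ maps $(\SP^l\Hc,\partial^l)$ to $(\mathcal R,\mathcal R')$. Both $\phi$ and $\psi$ are homotopic to the identity of $(\Hc,\Sigma)$, which gives the formula for $T^*\Xi$.
\end{proof}

We must show that many of these classes survive in $H^*(\M_\rho,\B_\rho)$. The difficulty is that $T(\partial Y)\not\subset\B_\rho$. Let $\Gamma\subset\SP^k\Hc$ be the closed set where some multiplicity is at least $M$, and define
\begin{align*}
\partial_1&=\Gamma\cup\{\xi:\text{ some point of }\Sigma\setminus\Sg\text{ has positive multiplicity}\},\\
\partial_2&=\Gamma\cup\{\xi\in\partial^k:\text{ all multiplicities are at most }1\text{ and vanish on }\Sg\}.
\end{align*}
Then $\partial_2\subset\partial_1\subset\partial^k$. Let $\varpi:Y\to\SP^k\Hc$ be the ramified covering that forgets the components. By (P2) and (P3),
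\begin{equation}\label{good}
T(\varpi^{-1}\partial_2)\subset\B_\rho.
\end{equation}
The next lemma shows that small collisions can be removed at no cost.

\begin{lemma}\label{collision}
The inclusion $\partial_2\subset\partial_1$ induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
Let $\xi\in\partial_1$ have positive multiplicities $j_x$. It has a basis of neighborhoods
$$O=O'\times\prod_x\SP^{j_x}\Hc_x.$$
Here $\Hc_x$ is a small half-ball centered at $(x,0)$, and $O'$ is a contractible neighborhood for the bubbles with $r>0$.

Dilating the half-balls about their centers preserves $\partial_1$ and $\partial_2$. So both sets are locally contractible, and their singular and sheaf cohomologies agree. By the Leray spectral sequence of the inclusion, it suffices to show that $O\cap\partial_2$ is acyclic. If $\xi\in\Gamma$, the dilations and a contraction of $O'$ contract it to $\xi$.

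Suppose $\xi\notin\Gamma$, so that $O\cap\Gamma=\emptyset$. Let $Q_x\subset\SP^{j_x}\Hc_x$ be the open set where all multiplicities are at most $1$ and vanish on $\Sg$. Let $\partial Q_x$ be its closed subset where some bubble lies on $\Sigma$. Each $Q_x$ is contractible, as one sees by first pushing all bubbles into $\{r>0\}$. We have a product of polyhedral pairs
$$\Big(O'\times\prod_xQ_x,\ O\cap\partial_2\Big)=O'\times\prod_x(Q_x,\partial Q_x).$$
By the K\"unneth formula, it suffices to show that $H_*(Q_x,\partial Q_x)=0$ for one $x$.

Choose $x\notin\Sg$ with $j=j_x\ge1$, so that $j<M<p$. Then $Q_x=\tilde Q/\mathfrak S_j$ with $\tilde Q=\Hc_x^j\setminus\Delta$, where $\Delta$ is the closed set on which two bubbles coincide at a point of $\Sigma$. The space $\tilde Q$ is an oriented topological $3j$-manifold, and its boundary is the preimage of $\partial Q_x$. Since $p\nmid j!$, the group $H_*(Q_x,\partial Q_x)$ is the invariant part of $H_*(\tilde Q,\partial\tilde Q)$.

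A transposition exchanges two three-dimensional factors, so it reverses orientation. By Lefschetz duality, the invariant part is therefore the sign-isotypic part of $H_c^{3j-*}(\tilde Q)$. A half-ball has no compactly supported cohomology, so $H_c^*(\tilde Q)\cong H_c^{*-1}(\Delta)$.

Every point of $\Delta$ is fixed by a transposition. Hence the sign-isotypic summand of the direct image of the constant sheaf under $\Delta\to\Delta/\mathfrak S_j$ has zero stalks. So the sign-isotypic part of $H_c^*(\Delta)$ vanishes.
\end{proof}

It remains to deal with the singular points. Let $W_0=S^3\vee S^2$ if the genus is positive, and $W_0=S^3$ for the sphere. By Proposition \ref{cartan}, $\A(W_0)$ is $\A(S^3)\otimes\F_p[w]$ or $\A(S^3)$ respectively. The \emph{$l$-part} of an element of $\A^k(W_0)$ is its component of weight $l$ in the factor $\A(S^3)$.

\begin{lemma}\label{sources}
There is a pointed map $\iota:W_0\to W$, injective in homology, with the following property. If $c\in\A^k(W)=H^*(\SP^k\Hc,\partial^k)$ has zero image in $H^*(\SP^k\Hc,\partial_1)$, then the $l$-part of $\iota^*c$ vanishes for every $l$ divisible by $p$.
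\end{lemma}

\begin{proof}
Take a closed disk $D\subset\Sigma$ containing $\Sg$ in its interior. Put
$$\hat\Hc=\Hc/(\Sigma\setminus\operatorname{int}D),\qquad\hat D=D/\partial D\subset\hat\Hc,$$
so that $\hat\Hc/\hat D=W$. The space $\hat\Hc$ has the homotopy type of the suspension of a connected space, so it is simply connected. Since $\Sigma$ is orientable, the sphere $\hat D$ is null-homologous in $\hat\Hc$ over $\mathbb Z$. By Hurewicz's theorem, its inclusion extends to a map $D^3\to\hat\Hc$.

In positive genus, the cone over a non-separating curve in $\Sigma\setminus D$ gives a further map $S^2\to\hat\Hc$. We obtain a map of pointed pairs
$$\hat\iota:(D^3\vee S^2,\partial D^3)\to(\hat\Hc,\hat D),$$
where the summand $S^2$ is omitted for the sphere. The induced map of quotients is $\iota$. It sends the generators of $\tilde H_*(W_0)$ to the classes corresponding, under $\tilde H_j(W)\cong\tilde H_{j-1}(\Sigma)$, to $[\Sigma]$ and to the curve. So it is injective in homology.

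For a pointed pair $(X,X')$, let $\Theta_l(X,X')$ be the quotient of $\rSP^lX$ by the configurations with at least $p-1$ points in $X'$. This is a functor of the pair, and it has a natural map to $\rSP^l(X/X')$. We have $\Theta_k(\hat\Hc,\hat D)=\SP^k\Hc/\partial_0$, where $\partial_0$ consists of the configurations with a bubble in $\Sigma\setminus\operatorname{int}D$ or with at least $p-1$ bubbles in $D$.

Since $p-1>(M-1)|\Sg|$, we have $\partial_0\subset\partial_1$. Thus $c$ vanishes on $\Theta_k(\hat\Hc,\hat D)$. By naturality, $\iota^*c$ vanishes on
$$\Theta_k(D^3\vee S^2,\partial D^3)=\bigvee_l\Theta_l(D^3,\partial D^3)\wedge\rSP^{k-l}S^2.$$
For the sphere, only the term $l=k$ is present.

It therefore suffices to show that $\Theta_l(D^3,\partial D^3)\to\rSP^lS^3$ is a cohomology isomorphism when $p\mid l$. Filter its domain by the number $j$ of points on $\partial D^3$. The successive quotients are
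$$\rSP^{l-j}S^3\wedge\rSP^jS^2,\qquad0\le j\le\min\{l,p-2\},$$
and our map is the projection onto the quotient with $j=0$. For $1\le j\le p-2$ we have $l-j\not\equiv0,1\pmod p$. So all the other quotients are acyclic, by Proposition \ref{cartan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $\Xi'$ be $\Xi$ followed by restriction to $H^*(\M_\rho,\B_\rho)$. For $c\in\bigotimes_i\A^{k_i}(W^*)$, let $\bar c\in\A^k(W)$ be obtained by pulling back to $W$ and multiplying the factors.

Suppose $\Xi'(c)=0$. By Lemma \ref{classes} and \eqref{good}, the image of $c$ in $H^*(Y,\varpi^{-1}\partial_2)$ is zero. Apply the transfer of $\varpi$, which on $H^*(Y,\partial Y)$ is the multiplication of $\A(W)$. It follows that $\bar c$ has zero image in $H^*(\SP^k\Hc,\partial_2)$. By Lemmas \ref{collision} and \ref{sources}, the $l$-part of $\iota^*\bar c$ vanishes whenever $p\mid l$. Hence, for every such $l$,
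\begin{equation}\label{rank}
\dim H^*(\M_\rho,\B_\rho)\ \ge\ \operatorname{rank}\big(c\mapsto l\text{-part of }\iota^*\bar c\big).
\end{equation}

The map $W\to W^*$ collapses a graph, so $W_0\to W^*$ is still injective in homology. By Proposition \ref{cartan}, $\A(W^*)\to\A(W_0)$ is onto. Thus $\iota^*\bar c$ can be any product of elements of $\A(W_0)$ of weights $k_1,\dots,k_n$.

Assume $k_1=\max_ik_i$ and put $k'=p\lfloor k_1/p\rfloor$. There are $N_p(k_1)$ monomials $y^\nu$ of weight $k'$ in $y_1,y_2,\dots$

In positive genus, take the products
$$(y^\nu w^{k_1-k'})\cdot w^{k_2}\cdots w^{k_n},\qquad\text{with }l=k'.$$
If $p$ divides all the $k_i$, take
$$y^\nu\cdot y_1^{k_2/p}\cdots y_1^{k_n/p},\qquad\text{with }l=k.$$
In both cases these are distinct monomials of a polynomial algebra, and each equals its own $l$-part. The theorem follows from \eqref{rank}.
\end{proof}

\section{Examples and conclusion}

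We illustrate the results in the case of $SU(3)$, where
$$P_x(m)=8\pi\big((1+\alpha_1(x))m_1+(1+\alpha_2(x))m_2\big)-2(m_1^2-m_1m_2+m_2^2).$$

\begin{example}
Let $\Sg=\{q\}$ with $\alpha_1(q),\alpha_2(q)<0$, and put $\beta_i=4\pi(1+\alpha_i(q))$. Suppose $\beta_i<\rho_i<\min\{4\pi,\beta_1+\beta_2\}$ for $i=1,2$.

By (P1), $\B_\rho$ is covered by the two closed sets $\{\mu_i(\{q\})\ge\beta_i\}$, and it meets both. The concave function $P_q$ is non-negative at the four vertices of $[\beta_1,\beta_1+\beta_2]\times[\beta_2,\beta_1+\beta_2]$, hence on the whole rectangle. So the two sets are disjoint in $\B_\rho$, which is therefore disconnected. On any surface, there is a solution for every non-critical $\rho$ in this range. This regime was studied in \cite{bam} by means of a new geometric inequality.
\end{example}

\begin{example}
Suppose $0\le\alpha_i\le a$. Since $m_1^2-m_1m_2+m_2^2\ge|m|^2/4$, we may take $M=\lceil4(1+a)\rceil$.

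Without singularities, $p_0=5$. On a torus, for generic data and $\rho_1,\rho_2\notin4\pi\mathbb N$, there are at least
$$\exp\Big(\frac{1+o(1)}{2\log5}\log^2|\rho|\Big)$$
solutions, although the degree is $1$.

On a sphere with three vortices of integer orders at most $1$, we have $p_0=33$. There is a solution whenever $\rho_1,\rho_2\notin4\pi\mathbb N$ and the integers $\lfloor\rho_i/4\pi\rfloor$ have a common prime factor $p\ge37$. The generating function of the degree in \cite{deg2} is a polynomial in this case, so the degree vanishes in all but finitely many of these squares.
\end{example}

We can now complete the proofs of the results stated in Section 1.

\begin{proof}[Proof of Theorem \ref{main}]
The first statement follows from Lemma \ref{flow} and Theorem \ref{equiv}. Since $E$ and $\M_\rho$ are contractible, it gives $H_*(E,\Omega;\F)\cong H_*(\M_\rho,\B_\rho;\F)$. The existence and multiplicity statements then follow from Lemma \ref{flow}.
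\end{proof}

\begin{proof}[Proof of Theorems \ref{genus} and \ref{sphere}]
By Theorem \ref{torsion}, the total dimension of $H_*(\M_\rho,\B_\rho;\F_p)$ is at least $N_p(\max_ik_i)\ge1$. In particular $\B_\rho$ is not weakly contractible, and Theorem \ref{main} applies.

It remains to estimate $N_p$. Let $m=\lfloor\max_ik_i/p\rfloor$ be large and put $R=\lfloor\log_pm\rfloor$. For $1\le r\le R$, choose the number of parts equal to $p^r$ freely between $0$ and $m/(Rp^r)$, and complete the partition with ones. This gives
$$N_p(\max_ik_i)\ge\prod_{r=1}^R\frac m{Rp^r}=m^RR^{-R}p^{-R(R+1)/2}=\exp\Big(\frac{1+o(1)}{2\log p}\log^2m\Big).$$
Since $\log m=\log|\rho|+O(1)$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ahwz} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents, arXiv:2611.38869.
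\bibitem{atw} M. Ahmedou, Z. Tang, H. Wang, Topological degree for singular $N$-mean field equations, arXiv:2610.20281.
\bibitem{bm} D. Bartolucci, A. Malchiodi, An improved geometric inequality via vanishing moments, with applications to singular Liouville equations, Comm. Math. Phys. 322 (2013).
\bibitem{bat} L. Battaglia, Existence and multiplicity result for the singular Toda system, J. Math. Anal. Appl. 424 (2015); arXiv:1404.1970.
\bibitem{bjmr} L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz, A general existence result for the Toda system on compact surfaces, Adv. Math. 285 (2015).
\bibitem{bam} L. Battaglia, A. Malchiodi, Existence and non-existence results for the $SU(3)$ singular Toda system on compact surfaces, J. Funct. Anal. 270 (2016).
\bibitem{car} A. Carlotto, On the solvability of singular Liouville equations on compact surfaces of arbitrary genus, Trans. Amer. Math. Soc. 366 (2014).
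\bibitem{cm} A. Carlotto, A. Malchiodi, Weighted barycentric sets and singular Liouville equations on compact surfaces, J. Funct. Anal. 262 (2012).
\bibitem{cartan} H. Cartan, Alg\`ebres d'Eilenberg--MacLane et homotopie, S\'eminaire H. Cartan 7 (1954/55).
\bibitem{dem} F. De Marchis, Generic multiplicity for a scalar field equation on compact surfaces, J. Funct. Anal. 259 (2010).
\bibitem{dja} Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, Commun. Contemp. Math. 10 (2008).
\bibitem{dold1} A. Dold, Homology of symmetric products and other functors of complexes, Ann. of Math. 68 (1958).
\bibitem{dold2} A. Dold, Ramified coverings, orbit projections and symmetric powers, Math. Proc. Cambridge Philos. Soc. 99 (1986).
\bibitem{dug} J. Dugundji, Modified Vietoris theorems for homotopy, Fund. Math. 66 (1970).
\bibitem{fm} W. Fulton, R. MacPherson, A compactification of configuration spaces, Ann. of Math. 139 (1994).
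\bibitem{jkm} A. Jevnikar, S. Kallel, A. Malchiodi, A topological join construction and the Toda system on compact surfaces of arbitrary genus, Anal. PDE 8 (2015).
\bibitem{kk} S. Kallel, R. Karoui, Symmetric joins and weighted barycenters, Adv. Nonlinear Stud. 11 (2011).
\bibitem{deg1} Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, The topological degree of the regular $SU(3)$ Toda system, arXiv:2611.20013.
\bibitem{deg2} Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, Degree counting for singular $SU(3)$ Toda systems, arXiv:2611.40595.
\bibitem{lwyz} C.-S. Lin, J. Wei, W. Yang, L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal. PDE 11 (2018).
\bibitem{lyz} C.-S. Lin, W. Yang, X. Zhong, A priori estimates of Toda systems, I: the Lie algebras of $A_n$, $B_n$, $C_n$ and $G_2$, J. Differential Geom. 114 (2020).
\bibitem{luc} M. Lucia, A deformation lemma with an application to a mean field equation, Topol. Methods Nonlinear Anal. 30 (2007).
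\bibitem{mal} A. Malchiodi, Morse theory and a scalar field equation on compact surfaces, Adv. Differential Equations 13 (2008).
\bibitem{mr1} A. Malchiodi, D. Ruiz, New improved Moser--Trudinger inequalities and singular Liouville equations on compact surfaces, Geom. Funct. Anal. 21 (2011).
\bibitem{mr2} A. Malchiodi, D. Ruiz, A variational analysis of the Toda system on compact surfaces, Comm. Pure Appl. Math. 66 (2013).
\bibitem{mil} R. J. Milgram, The homology of symmetric products, Trans. Amer. Math. Soc. 138 (1969).
\bibitem{tol} J. F. Toland, A duality principle for non-convex optimisation and the calculus of variations, Arch. Rational Mech. Anal. 71 (1979).
\bibitem{yang} Y. Yang, Solitons in field theory and nonlinear analysis, Springer, 2001.
\end{thebibliography}
\end{document}
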